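\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\sA}{{}_\sigma\mathcal{A}}
\newcommand{\smod}{\sigma_{\mathrm{mod}}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Twisted homology of the Podle\'s quantum spheres\\ from the monopole idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC 2020: 16E40, 19D55, 58B34}
\centerline{Keywords: Hochschild homology, cyclic homology, quantum sphere, idempotent}

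\begin{abstract}
We give a short proof of Hadfield's theorem that the second twisted Hochschild homology of any Podle\'s sphere is one-dimensional for positive powers of the modular automorphism, and zero for all other automorphisms. The defining relations of the sphere say that a $2\times2$ matrix is idempotent. This gives a projective bimodule resolution of length two, whose exactness comes down to checking that one element is nonzero. From the same resolution we obtain the remaining twisted Hochschild and cyclic homology.
\end{abstract}

\section{Introduction}

The Podle\'s spheres \cite{pod} deform a surface, yet Masuda, Nakagami and Watanabe \cite{mnw} found that their Hochschild homology vanishes in degree two. Hadfield \cite{had} showed that the lost dimension reappears in the twisted theory of Kustermans, Murphy and Tuset \cite{kmt}. His main result \cite[Theorem 4.6]{had} is that, for every Podle\'s sphere $\A$ and every automorphism $\s$,
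\[
HH_2^\s(\A)\cong
\begin{cases}
k&\text{if $\s$ is a positive power of the modular automorphism},\\
0&\text{otherwise}.
\end{cases}
\]
Our aim is to prove this directly from the defining relations.

The approach of \cite{had} is to compute kernels modulo images using the infinite free resolution of \cite{mnw}; the details in degree two are omitted there. A second approach is through Van den Bergh's duality \cite{vdb}, which identifies $HH_2^\s(\A)$ with a twisted centre. Kr\"ahmer carried this out for the standard sphere \cite{kr1,kr2}. For all the spheres, the hypotheses of the duality theorem follow from Liu's work on generalized Weyl algebras \cite{liu}. Liu constructs an infinite periodic resolution (see also \cite{ssv}), uses it to prove homological smoothness, and then computes $\mathrm{Ext}^*_{\A^e}(\A,\A^e)$.

We need neither these resolutions nor duality. We start from Majid's observation \cite{maj} that $\A$ is the universal algebra on the entries of a $2\times2$ idempotent $P$ with prescribed quantum trace. Here $P$ is the monopole idempotent of \cite{hm,bm}. Differentiating $P^2=P$ defines a projective bimodule. The trace condition imposes one relation on it, and this relation generates a free submodule because $\A^e$ is a domain. The resulting resolution stops in degree two. So there are no boundaries to divide out, and $HH_2^\s(\A)$ is the kernel of one explicit map. The ideas behind this construction come from the theories of quasi-free algebras \cite{cq} and one-relator algebras \cite{dicks}. We have not seen them applied to the Podle\'s spheres.

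The paper is arranged as follows. Section \ref{s:def} fixes the definitions. In section \ref{s:spheres} we construct the resolution, and in section \ref{s:HH} we use it to find $HH_*^\s(\A)$, with generators. The main result is Theorem \ref{main}. Its proof uses only Lemma \ref{coinv}, sections \ref{ss:alg} and \ref{ss:res}, and formulae (\ref{bdry}), (\ref{wt}). Sections \ref{s:HC} and \ref{s:std} deduce the twisted cyclic homology and the application to the standard sphere given in \cite{had}. Apart from the main theorem, a few of our answers differ from those in the arXiv text of \cite{had}, whose numbering we use. We point these out as they arise.

\section{Twisted Hochschild and cyclic homology}\label{s:def}

Let $\A$ be a unital algebra over a field $k$ of characteristic zero. We regard bimodules as modules over $\A^e=\A\otimes\A^{op}$, so that $H_*(\A,M)=\mathrm{Tor}^{\A^e}_*(M,\A)$. For an automorphism $\s$, let $\sA$ be $\A$ with the bimodule structure $a\cdot m\cdot a'=\s(a)ma'$. The Hochschild complex computing $H_*(\A,\sA)$ is $C_n=\A^{\otimes(n+1)}$, with boundary $b$ given by
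\begin{align*}
b'(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n),\\
b(a_0,\dots,a_n)&=b'(a_0,\dots,a_n)+(-1)^n(\s(a_n)a_0,a_1,\dots,a_{n-1}).
\end{align*}
Put $t(a_0,\dots,a_n)=(-1)^n(\s(a_n),a_0,\dots,a_{n-1})$ and $T=t^{n+1}=\s^{\otimes(n+1)}$. The quotient $C/(1-T)C$ is a cyclic module. Its Hochschild and cyclic homologies are, by definition, $HH_*^\s(\A)$ and $HC_*^\s(\A)$. The next lemma is known \cite{hk,gk}, and we include the usual proof.

\begin{lemma}\label{coinv}
If $\s$ is diagonalisable, then $HH_*^\s(\A)\cong H_*(\A,\sA)$.
\end{lemma}
\begin{pf}
On $C_n$ put $N=1+t+\dots+t^n$, $s(a_0,\dots,a_n)=(1,a_0,\dots,a_n)$ and $B=(1-t)sN$. The identities $b(1-t)=(1-t)b'$, $Nb=b'N$ and $b's+sb'=1$ give $bB+Bb=(1-t)N=1-T$. So $1-T$ is zero on homology. Since $T$ is diagonalisable, $C=\ker(1-T)\oplus(1-T)C$ as complexes, and $1-T$ is invertible on the second summand. That summand is therefore acyclic.
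\end{pf}

\section{The Podle\'s quantum spheres}\label{s:spheres}

\subsection{\sc the coordinate algebras}\label{ss:alg}

Fix $q\in k^\times$, not a root of unity, and $c,d\in k$ with $c+d\neq0$. Put $p(z)=(c-z)(d+z)$. The Podle\'s sphere $\A=\A(c,d)$ has generators $x,y,z$ (called $B,B^*,A$ in \cite{had}) and relations
\begin{equation}\label{rel}
xz=q^2zx,\qquad zy=q^2yz,\qquad yx=p(z),\qquad xy=p(q^2z).
\end{equation}
Giving $x,y,z$ the weights $1,-1,0$ defines a grading $\A=\bigoplus_{j\in\bZ}\A_j$. Write $e_j=x^j$ and $e_{-j}=y^j$ for $j\geq0$.

\begin{lemma}\label{domain}
The monomials $z^ie_j$ ($i\geq0$, $j\in\bZ$) form a basis of $\A$. Both $\A$ and $\A^e$ are domains.
\end{lemma}
\begin{pf}
The monomials span, by (\ref{rel}). Let $\mathcal T$ be the quantum torus, with basis $z^ix^j$ ($i,j\in\bZ$) and $xz=q^2zx$. Sending $x,y,z$ to $x,\ p(z)x^{-1},\ z$ defines a homomorphism $\A\to\mathcal T$. It takes $e_j$ to a nonzero polynomial in $z$ times $x^j$, so the $z^ie_j$ have independent images. Hence they are a basis, $\A\subset\mathcal T$ and $\A^e\subset\mathcal T^e$. In $\mathcal T$ and $\mathcal T^e$, monomials multiply by adding exponents, up to nonzero scalars. Comparing lexicographically leading terms shows that both are domains.
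\end{pf}

Define
\[
E=\begin{pmatrix}d+z&y\\x&c-q^2z\end{pmatrix},\qquad
P=\frac{E}{c+d},\qquad
D=\begin{pmatrix}q^2&0\\0&1\end{pmatrix}.
\]
The quantum trace $\kappa=\tr(DP)=(c+q^2d)/(c+d)$ is a scalar. Over the free algebra on $x,y,z$ we have
\begin{equation}\label{idem}
(c+d)^2(P^2-P)=\begin{pmatrix}yx-p(z)&zy-q^2yz\\xz-q^2zx&xy-p(q^2z)\end{pmatrix}.
\end{equation}
So, as in \cite{maj}, the relations (\ref{rel}) say exactly that $P^2=P$.

\subsection{\sc a resolution of length two}\label{ss:res}

For an $\A$-bimodule $M$, define a projection $\pi$ on $\Mat_2(M)$ by
\[
\pi X=PX(1-P)+(1-P)XP.
\]
Its image consists of the matrices that are off-diagonal relative to $P$:
\[
O(M)=\{X\in\Mat_2(M):PX+XP=X\}.
\]
Let $W$ be the bimodule generated by the four entries of a matrix $\Xi$, subject to $\Xi=\pi\Xi$. Thus $\Hom_{\A^e}(W,M)=O(M)$. If $M\to M'$ is onto, then so is $O(M)\to O(M')$: lift the entries and apply $\pi$. Hence $W$ is projective.

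Let $\Omega$ be the kernel of the multiplication $\A\otimes\A\to\A$. Recall that $\delta a=a\otimes1-1\otimes a$ is the universal derivation, meaning that $f\mapsto f\circ\delta$ identifies $\Hom_{\A^e}(\Omega,M)$ with the derivations $\A\to M$. We apply linear maps to matrices entry by entry.

\begin{prop}\label{resolution}
There is a projective resolution of $\A$-bimodules
\begin{equation}\label{res}
0\longrightarrow\A\otimes\A\xrightarrow{\ \partial_2\ }W\xrightarrow{\ \partial_1\ }\A\otimes\A\longrightarrow\A\longrightarrow0,
\end{equation}
where $\partial_2(1\otimes1)=\tr(D\Xi)$ and $\partial_1\Xi=\delta P$.
\end{prop}
\begin{pf}
Applying $\delta$ to $P^2=P$ and $\tr(DP)=\kappa$ shows that $\partial_1$ is well defined and induces a map $\coker\partial_2\to\Omega$.

Let $M$ be an $\A$-bimodule. A derivation from the free algebra to $M$ is given by arbitrary values on $x,y,z$. Equivalently, it is given by its value $X$ on $P$, which is an arbitrary matrix with $\tr(DX)=0$. By (\ref{idem}), it descends to $\A$ if and only if $PX+XP=X$. Hence $\partial_1$ induces a bijection
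\[
\Hom_{\A^e}(\Omega,M)\longrightarrow\{X\in O(M):\tr(DX)=0\}=\Hom_{\A^e}(\coker\partial_2,M).
\]
Since $M$ is arbitrary, $\coker\partial_2\to\Omega$ is an isomorphism.

It remains to see that $\partial_2$ is injective. The projective module $W$ embeds in a free module over the domain $\A^e$, so it suffices that $\tr(D\Xi)\neq0$. The map $W\to\A$ sending $\Xi$ to the commutator $\bigl[E,\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)\bigr]\in O(\A)$ takes $\tr(D\Xi)$ to $(q^2-1)y\neq0$.
\end{pf}

\begin{cor}\label{small}
For every $\A$-bimodule $M$, the homology $H_*(\A,M)$ is that of the following complex, in degrees $2,1,0$:
\begin{equation}\label{cx}
0\longrightarrow M\xrightarrow{\ m\,\mapsto\,[mD,P]\ }O(M)\xrightarrow{\ \tr\ }M\longrightarrow0.
\end{equation}
\end{cor}
\begin{pf}
Apply $M\otimes_{\A^e}-$ to (\ref{res}). Write $\tr(Y\otimes\Xi)=\sum Y_{ij}\otimes\Xi_{ji}$ for $Y\in\Mat_2(M)$. Since $\tr(Y\otimes U\Xi V)=\tr(VYU\otimes\Xi)$ for $U,V\in\Mat_2(\A)$, the presentation of $W$ gives $M\otimes_{\A^e}W=\Mat_2(M)/\im(1-\pi)$. The map
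\[
Y\mapsto[Y,P]=(1-P)YP-PY(1-P)
\]
has the same kernel and image as $\pi$, so it identifies this quotient with $O(M)$. Finally, $\partial_2$ sends $m$ to $\tr(mD\otimes\Xi)$, and $\partial_1$ sends $\tr(Y\otimes\Xi)$ to $\tr[Y,P]$.
\end{pf}

\subsection{\sc comparison with the bar resolution}\label{ss:bar}

This subsection serves only to express generators as Hochschild cycles. In degree one, both resolutions identify $H_1(\A,M)$ with the kernel of $M\otimes_{\A^e}\Omega\to M$, the chain $(m,a)$ giving $m\otimes\delta a$. So a Hochschild cycle $(m_1,z)+(m_2,x)+(m_3,y)$ is represented in (\ref{cx}) by
\begin{equation}\label{one}
[Y,E],\qquad\text{where }Y=\begin{pmatrix}m_1&m_2\\m_3&0\end{pmatrix}.
\end{equation}

For degree two, form the matrices $\langle P\rangle_{ij}=(1,P_{ij},1)$ and $\langle P,P\rangle_{ij}=\sum_l(1,P_{il},P_{lj},1)$ over the bar resolution. Then
\[
b'\langle P,P\rangle=P\langle P\rangle-\langle P\rangle+\langle P\rangle P,\qquad
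(1-2P)\,b'\langle P,P\rangle=\pi\langle P\rangle-\langle P\rangle.
\]
As $b'\langle P\rangle=\delta P$ and $\tr(D\langle P\rangle)=\kappa(1,1,1)$, a chain map from (\ref{res}) to the bar resolution is given by $f_0=\mathrm{id}$, $f_1\Xi=\pi\langle P\rangle$ and
\[
f_2(1\otimes1)=\tr\bigl(D(1-2P)\langle P,P\rangle\bigr)+\kappa(1,1,1,1).
\]
Thus a 2-cycle $m$ of (\ref{cx}) corresponds to the Hochschild cycle
\begin{equation}\label{omega}
\omega(m)=\sum_{i,j,l}D_{ii}\,\bigl(m(1-2P)_{ij},\,P_{jl},\,P_{li}\bigr)+\kappa(m,1,1).
\end{equation}
Twisted 2-cycles built from idempotents in this way, with $m=1$, occur in the work of Wagner \cite{wag} and Matassa \cite{mat}.

\subsection{\sc automorphisms}

For $\la\in k^\times$, the assignment
\begin{equation}\label{aut}
\s(x)=\la x,\qquad\s(y)=\la^{-1}y,\qquad\s(z)=\mu z
\end{equation}
defines an automorphism $\s_\la$ when $\mu=1$, and an automorphism $\tau_\la$ when $\mu=-1$ and $c=d$. The modular automorphism is $\smod=\s_{q^{-2}}$. Kr\"ahmer proved that $\A$ has no automorphisms other than the $\s_\la$ and $\tau_\la$ (see \cite[\S3.3]{had}). As in \cite{had}, the results below are stated and proved for these two families, and so cover every automorphism.

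\section{Twisted Hochschild homology}\label{s:HH}

Let $\s$ be as in (\ref{aut}). By Lemma \ref{coinv} and Corollary \ref{small}, $HH_*^\s(\A)$ is the homology of (\ref{cx}) with $M=\sA$. Up to the factor $c+d$, the first map of this complex is $\partial m=mDE-\s(E)mD$, that is,
\begin{equation}\label{bdry}
\partial m=\begin{pmatrix}q^2(mz-\mu zm)&q^2my-\la^{-1}ym\\ mx-q^2\la xm&-q^2(mz-\mu zm)\end{pmatrix}.
\end{equation}
By (\ref{rel}),
\begin{equation}\label{wt}
mz-\mu zm=(q^{2j}-\mu)zm\qquad(m\in\A_j).
\end{equation}
Since $q$ is not a root of unity, $q^{2j}-\mu$ vanishes only for $(j,\mu)=(0,1)$.

In degrees zero and one we work one weight at a time. We use the quotient $\bar\A=\A/z\A=k[x,y]/(xy-cd)$, which is commutative and has basis $\{e_j\}$.

\subsection{$HH_0^\s(\A)$}

\begin{prop}\label{HH0}
\begin{enumerate}
\item For $\s=\s_\la$ with $\la\neq1$, $HH_0^\s(\A)\cong k^2$. For $\la=1$, a basis consists of $[z]$ and the $[e_j]$, $j\in\bZ$.
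\item For $\s=\tau_\la$ with $\la\neq1$, $HH_0^\s(\A)=0$. For $\la=1$, a basis consists of the $[e_j]$, $j\in\bZ$.
\end{enumerate}
\end{prop}
\begin{pf}
We must divide $\A$ by the elements $ma-\s(a)m$, for $a=x,y,z$.

{\bf Case 1:} $(j,\mu)\neq(0,1)$. By (\ref{wt}), the relations with $a=z$ reduce $\A_j$ to $ke_j\subset\bar\A$. The others become $(1-\la)mx$ and $(1-\la^{-1})my$. These vanish if $\la=1$. If $\la\neq1$ they kill $e_j$, which is a multiple of $x$ or $y$ in $\bar\A$. (For $j=0$ we have $\mu=-1$, so $c=d\neq0$ and $1=c^{-2}yx$ in $\bar\A$.)

{\bf Case 2:} $(j,\mu)=(0,1)$. Define $L$ on $k[z]$ by $Lf(z)=f(z)-\la f(q^2z)$. The pairs $(m,a)=(fy,x)$ and $(xf,y)$ give $L(pf)$ and $-\la^{-1}L(pf)$. So the homology is $H=k[z]/L(pk[z])$. Now $Lz^n=(1-\la q^{2n})z^n$, so $\ker L$ and $\coker L$ are both zero or both spanned by a single monomial. Since $p$ divides no monomial, the sequence
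\[
0\longrightarrow\ker L\longrightarrow k[z]/(p)\xrightarrow{\ L\ }H\longrightarrow\coker L\longrightarrow0
\]
is exact, and $\dim H=2$. The sequence also supplies a basis. If $\la=q^{-2n}$ with $n\geq1$, take $[1],[z^n]$ when $c^n\neq(-d)^n$, and $[z],[z^n]$ otherwise. For all other $\la$, take $[1],[z]$.
\end{pf}

Note that $[1]=0$ for $\tau_\la$ with $\la\neq1$, whereas \cite[Proposition 4.1]{had} lists it as a generator.

\subsection{$HH_1^\s(\A)$}

\begin{prop}\label{HH1}
$HH_1^\s(\A)$ is zero except in the following cases, where the classes of the given cycles form a basis.
\begin{enumerate}
\item For $\s=\smod^{r+1}$, $r\geq0$: the cycle $(z^r,z)$.
\item For $\s=\mathrm{id}$: the cycles $(x^{j-1},x)$ and $(y^{j-1},y)$, $j\geq1$.
\item For $\s=\tau_1$: the cycles in 2, and $\theta=2(y,x)+(1-q^4)(z,z)$.
\end{enumerate}
\end{prop}
\begin{pf}
A 1-cycle of (\ref{cx}) is a matrix $X=\bigl(\begin{smallmatrix}a&u\\v&-a\end{smallmatrix}\bigr)$ with $\s(E)X+XE=(c+d)X$. Say that $X$ has weight $j$ if $a\in\A_j$, $u\in\A_{j-1}$ and $v\in\A_{j+1}$. In weight $j$ the equations are
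\begin{gather}
(q^{2j}-\mu)zu=ay-\la^{-1}ya,\qquad q^2(q^{2j}-\mu)zv=ax-\la xa,\label{off}\\
ux+\la^{-1}yv=(c-d)a-(az+\mu za),\label{d1}\\
\la xu+vy=(c-d)a-q^2(az+\mu za).\label{d2}
\end{gather}

{\bf Case 1:} $(j,\mu)\neq(0,1)$. By (\ref{off}), $a$ determines $X$. By (\ref{bdry}) and (\ref{wt}), the entries $a$ of boundaries fill out $z\A_j$. So the homology embeds in $\A_j/z\A_j=ke_j$. In $\bar\A$, equations (\ref{off}) give $(1-\la)ay=(1-\la)ax=0$. One of $e_jx$, $e_jy$ is nonzero in $\bar\A$, so the homology vanishes if $\la\neq1$.

If $\la=1$, the chains $(x^{j-1},x)$, $(y^{j-1},y)$ and, for $\mu=-1$, $\theta$ are Hochschild cycles. By (\ref{one}), their entries $a$ in $\bar\A$ are $x^j$, $-y^j$ and $2c^2$. So they give a generator in each weight.

{\bf Case 2:} $(j,\mu)=(0,1)$. Write $u=gy$ and $v=xh$, with $a,g,h\in k[z]$. By (\ref{off}), $a(z)=\la a(q^2z)$, so $a$ is a scalar multiple of a monomial. Equation (\ref{d1}) reads $(g+\la^{-1}h)p=p'a$. Evaluating at a nonzero root of $p$, which is simple, gives $a=0$. The equations now reduce to $h=-\la g$, so the cycles are parametrised by $h\in k[z]$. The boundary $\partial z^r$ has $h=(q^{-2r}-q^2\la)z^r$. Hence the homology is zero unless $\la=q^{-2r-2}$ for some $r\geq0$, when $h=z^r$ gives a basis. By (\ref{one}), the cycle $(z^r,z)$ has $h=-\la z^r$.
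\end{pf}

In particular $[(1,z)]=0$ for $\s_\la$ whenever $\la\neq q^{-2}$. This class should be removed from the corresponding entries of \cite[Proposition 4.2]{had}, and $[\theta]$ should be added for $\tau_1$.

\subsection{$HH_n^\s(\A)$, $n\geq2$}

\begin{thm}\label{main}
Let $\A=\A(c,d)$, with $c+d\neq0$.
\begin{enumerate}
\item If $\s=\s_\la$ with $\la=q^{-2r-2}$, $r\geq0$, that is, if $\s=\smod^{r+1}$, then $HH_2^\s(\A)\cong k$.
\item For every other $\s_\la$, and every $\tau_\la$, we have $HH_2^\s(\A)=0$.
\item In all cases $HH_n^\s(\A)=0$ for $n\geq3$.
\end{enumerate}
\end{thm}
\begin{pf}
The complex (\ref{cx}) stops in degree two. This proves 3, and shows that $HH_2^\s(\A)\cong\ker\partial$.

Suppose that $m\neq0$ and $\partial m=0$. By (\ref{wt}), the diagonal entries of (\ref{bdry}) force $\mu=1$ and $m\in\A_0=k[z]$. The lower left entry gives $m(z)=q^2\la\,m(q^2z)$. Thus $\la q^{2r+2}=1$ whenever $z^r$ occurs in $m$. Since $q$ is not a root of unity, only one $r$ occurs. So $\la=q^{-2r-2}$ and $m\in kz^r$. Conversely, for this $\la$ and $\mu=1$ we have $\partial z^r=0$, because $xz^r=q^{2r}z^rx$ and $yz^r=q^{-2r}z^ry$.
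\end{pf}

By section \ref{ss:bar}, the generator in case 1 is the class of the cycle $\omega(z^r)$ of (\ref{omega}).

\section{Twisted cyclic homology of the Podle\'s spheres}\label{s:HC}

We have $HC_0^\s(\A)=HH_0^\s(\A)$, which is given by Proposition \ref{HH0}.

\begin{prop}\label{HC}
Let $n\geq1$.
\begin{enumerate}
\item For every $\s=\s_\la$, $HC_n^\s(\A)$ is $k^2$ for even $n$, and zero for odd $n$.
\item For $\s=\tau_\la$, $HC_n^\s(\A)$ is $k$ if $\la=1$, and zero otherwise.
\end{enumerate}
\end{prop}
\begin{pf}
We use the spectral sequence of the $(b,B)$-bicomplex \cite{loday}. Its first differentials are the maps $B_i:HH_i^\s(\A)\to HH_{i+1}^\s(\A)$, which preserve weight. Later differentials raise the Hochschild degree by at least three, so they vanish. If $\s(a)=a$, the Leibniz rule for $\delta$ gives
\[
B_0[a^j]=[(1,a^j)]=j\,[(a^{j-1},a)]\quad(j\geq1),\qquad B_0[1]=0.
\]
By Propositions \ref{HH0} and \ref{HH1}, $B_0$ is therefore bijective in nonzero weights. In weight zero it is onto, except for $\s=\tau_1$, where it is the zero map $k[1]\to k[\theta]$. In every case $B_0$ is onto or $HH_2^\s(\A)=0$. As $B_1B_0=0$, we get $B_1=0$. Hence $HC_n^\s(\A)$ is $\coker B_0$ for odd $n$, and $\ker B_0\oplus HH_2^\s(\A)$ for even $n\geq2$.

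This proves 2. For $\s_\la$, the summands $\ker B_0$ and $HH_2^\s(\A)$ have dimensions $1$ and $1$ if $\s_\la$ is a positive power of $\smod$, and $2$ and $0$ otherwise.
\end{pf}

The differences from \cite[Propositions 5.2 and 5.3]{had} come from the two changes noted after Proposition \ref{HH1}.

\section{The standard Podle\'s quantum sphere}\label{s:std}

Take $k=\mathbb C$, $0<q<1$, $(c,d)=(1,0)$ and $\s=\s_{q^2}$. Schm\"udgen and Wagner \cite[Theorem 4.5]{sw} constructed a $\s$-twisted cyclic 2-cocycle $\psi$ with nonzero cohomology class. By its definition, $\psi(1,1,1)=0$. We locate its class by the argument of \cite[\S6]{had}.

For this $\s$ we have $HH_1^\s(\A)=HH_2^\s(\A)=0$. So Connes' periodicity operator $S$ is an isomorphism from twisted cyclic cohomology in degree zero to that in degree two. We normalise it by $S\phi(a_0,a_1,a_2)=\phi(a_0a_1a_2)$. Let $\phi_1,\phi_z$ be the twisted traces dual to the basis $[1],[z]$ of $HH_0^\s(\A)$. Then $[\psi]=\alpha[S\phi_1]+\beta[S\phi_z]$ for some scalars $\alpha,\beta$. Evaluating on the cyclic cycle $(1,1,1)$ gives $\alpha=0$. Thus $[\psi]=\beta[S\phi_z]$ with $\beta\neq0$, which is \cite[Theorem 6.2]{had}.

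The idempotent also provides a cycle that detects $\beta$, namely its twisted Chern character (compare \cite{wag})
\[
\chi=\sum_{i,j,l}D_{ii}^{-1}(P_{ij},P_{jl},P_{li}).
\]
Since $\s(P)=D^{-1}PD$, we have $b\chi=\sum_{i,j}D_{ii}^{-1}(P_{ij},P_{ji})$, and $t$ acts on this chain by $-1$. So $\chi$ is a cycle modulo the image of $1-t$. As $S\phi_z(\chi)=\phi_z(\tr D^{-1}P)=q^{-2}-q^2$, we obtain $\beta=\psi(\chi)/(q^{-2}-q^2)$.

\end{document}
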